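\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Expansion of trivariate polynomials using consecutive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x,y,z)=(x-y)^2+(\varphi(x)-z)^2$, where $\varphi\in\RR[x]$, and let $A,B,C\subset\RR$ be sets of size $n$. Raz~\cite{Raz} showed that $|f(A,B,C)|=\Omega(n^{5/3-\eps})$ when $\deg\varphi\ge 3$, using the incidence bound of Sharir and Zahl. We give a short proof that needs only the intermediate value theorem, the Cauchy--Schwarz inequality, and the bound on the number of roots of a univariate polynomial. The proof also removes the $\eps$ and covers $\deg\varphi=2$.
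\end{abstract}

\section{Introduction}
A real polynomial is expected to take many values on a Cartesian product, unless it is a sum or a product in disguise. For bivariate polynomials this was made precise by Elekes and R\'onyai~\cite{ER}. They showed that if $f$ has neither of the forms $h(p(x)+q(y))$ and $h(p(x)q(y))$, then the size of its image on an $n\times n$ product is superlinear in $n$. Raz, Sharir, and Solymosi~\cite{RSS} obtained the bound $\Omega(n^{4/3})$ by counting incidences between points and curves. Solymosi and Zahl~\cite{SZ} raised it to $\Omega(n^{3/2})$ with their \emph{proximity method}, in which one counts only coincidences between grid points that are close in the order of each coordinate set.

For a trivariate polynomial $f$ and finite sets $A,B,C\subset\RR$, write
$$
f(A,B,C)=\{f(a,b,c)\mid a\in A,\ b\in B,\ c\in C\}.
$$
Raz, Sharir, and De Zeeuw~\cite{RSZ} proved that this set has size $\Omega(n^{3/2})$ when $|A|=|B|=|C|=n$, provided that $f$ depends on all three variables and is not of the analogous additive or multiplicative form. Raz went beyond the exponent $3/2$ for the family
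\begin{equation}\label{eq:f}
f(x,y,z)=(x-y)^2+(\varphi(x)-z)^2,\qquad \varphi\in\RR[x].
\end{equation}

\begin{thm}[{\bf Raz~\cite{Raz}}]\label{thm:raz}
Let $f$ be as in \eqref{eq:f}, with $\deg\varphi\ge3$, and let $\eps>0$. All sets $A,B,C\subset\RR$ of size $n$ satisfy $|f(A,B,C)|=\Omega(n^{5/3-\eps})$, with an implied constant that depends only on $\deg\varphi$ and $\eps$.
\end{thm}

Raz's proof, the only earlier one we know of, bounds from both sides the number of pairs of nearby grid points at which $f$ takes the same value. The upper bound rests on the Sharir--Zahl theorem~\cite{ShZ} for incidences with a four-dimensional family of algebraic curves. To apply that theorem, one has to control the components shared by these curves. This is done with a lemma on distances to two triples of points and with the bound of Pach and De Zeeuw~\cite{PZ} on the number of symmetries of an algebraic curve.

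In this paper we prove the following statement, which implies Theorem~\ref{thm:raz}. The proof is self-contained and uses no incidence bound.

\begin{thm}\label{main}
Let $f$ be as in \eqref{eq:f}, with $m:=\deg\varphi\ge2$. All sets $A,B,C\subset\RR$ of size $n$ satisfy
$$
|f(A,B,C)|\ge \frac{n^{5/3}}{61\,m}.
$$
\end{thm}

The idea is to record three values of $f$ at each grid point $(a,b,c)$, namely
$$
f(a,b,c),\qquad f(a^+,b,c),\qquad f(a,b,c^+),
$$
where $a^+$ and $c^+$ are the next elements of $A$ and $C$. For most grid points, these values lie within $O(|D|/n)$ positions of one another in the ordered set $D=f(A,B,C)$. There are only $O(|D|^3/n^2)$ such triples in $D$. On the other hand, a direct computation shows that only $O(n^3)$ pairs of grid points record the same triple. Hence $|D|^3/n^2=\Omega(n^3)$.

The principle that consecutive elements usually have nearby images is not new. Ruzsa, Shakan, Solymosi, and Szemer\'edi~\cite{RSSS} use it to bound sumsets by counting close pairs, and the proof of our Proposition~\ref{prop:lower} is modeled on theirs. They also use the fact that a chord of a convex graph can be located from its vector, a version of which appears in Proposition~\ref{prop:upper}. The same principle underlies~\cite{SZ}, and triples of nearby points were used for distinct distances by Solymosi and T\'oth~\cite{ST}. From~\cite{Raz} we keep the plan of bounding a set of coincidences from both sides, and our Lemma~\ref{lem:system} is a simpler counterpart of the lemma in~\cite[Section~2.3]{Raz}. What we add is the choice of the triple above, whose coincidences can be counted by hand.

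\section{Preliminaries}

\subsection{Consecutive elements}
For a nonempty finite set $X\subset\RR$, let $X^*:=X\setminus\{\max X\}$. For $x\in X^*$, let $x^+$ be the smallest element of $X$ that exceeds $x$. A partition of a finite set $D\subset\RR$ into \emph{segments} is a partition into nonempty sets $D_1,\ldots,D_t$ with $\max D_i<\min D_{i+1}$ for each $i<t$.

\begin{lem}\label{lem:segments}
Let $D$ be partitioned into $t$ segments, and let $p\in\RR[x]$ be a nonconstant polynomial with $p(X)\subset D$. Then $p(x)$ and $p(x^+)$ lie in different segments for at most $(t-1)\deg p$ elements $x\in X^*$.
\end{lem}
\begin{proof}
For each $i<t$, pick $\theta_i$ strictly between $\max D_i$ and $\min D_{i+1}$. If $p(x)$ and $p(x^+)$ lie in different segments, then by the intermediate value theorem some $p-\theta_i$ has a root in the open interval $(x,x^+)$. These intervals are pairwise disjoint, and the polynomials $p-\theta_i$ have at most $(t-1)\deg p$ roots in total.
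\end{proof}

\subsection{A pair of quadratic equations}

\begin{lem}\label{lem:system}
Let $g,g'>0$ and $v,w,v',w'\in\RR$, and consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
x^2+v^2&=x'^2+v'^2,\\
(x+g)^2+w^2&=(x'+g')^2+w'^2
\end{aligned}
\end{equation}
in the real unknowns $x,x'$. For each $x$, at most one $x'$ satisfies \eqref{eq:system}. Moreover, the system has at most two solutions, unless
\begin{equation}\label{eq:exceptional}
g'=g,\qquad v'^2=v^2,\qquad w'^2=w^2.
\end{equation}
\end{lem}
\begin{proof}
The difference of the two equations is linear. It reads $x'=\lambda x+\mu$, where
$$
\lambda=\frac{g}{g'}>0,\qquad \mu=\frac{(g^2+w^2-v^2)-(g'^2+w'^2-v'^2)}{2g'}.
$$
This proves the first claim. The first equation now becomes
$$
x^2+v^2=(\lambda x+\mu)^2+v'^2.
$$
If this holds for three values of $x$, then it holds identically, and so $\lambda=1$, $\mu=0$, and $v'^2=v^2$. Thus $g'=g$, and the equation $\mu=0$ gives $w'^2=w^2$.
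\end{proof}

\section{Proof of Theorem~\ref{main}}
We may assume that $n\ge2$. Put $D:=f(A,B,C)$ and $G:=A^*\times B\times C^*$, so that $|G|=n(n-1)^2$. Define $\Phi:G\to D^3$ by
$$
\Phi(a,b,c):=\bigl(f(a,b,c),\ f(a^+,b,c),\ f(a,b,c^+)\bigr),
$$
where $a^+$ is taken in $A$ and $c^+$ in $C$. We estimate the size of
$$
Q:=\{((a,b,c),(a',b',c'))\in G^2\mid \Phi(a,b,c)=\Phi(a',b',c')\},
$$
starting from below.

\begin{prop}\label{prop:lower}
We have
$$
|Q|\ge \frac{n^8}{(192m)^2\,|D|^3}.
$$
\end{prop}
\begin{proof}
Let $k:=\lceil 12m|D|/n\rceil$. Since $f$ is quadratic in $z$, we have $|D|\ge n/2$, and therefore $k\le 24m|D|/n$. Partition $D$ into segments $D_1,\ldots,D_t$ of size $k$, allowing the last to be smaller. Then
$$
t-1\le \frac{|D|}{k}\le\frac{n}{12m}.
$$
The set $T:=D_1^3\cup\cdots\cup D_t^3$ of triples that lie in a single segment satisfies
$$
|T|\le |D|k^2\le \frac{(24m)^2|D|^3}{n^2}.
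$$

If $\Phi(a,b,c)\notin T$, then $f(a^+,b,c)$ or $f(a,b,c^+)$ lies in a different segment from $f(a,b,c)$. The polynomial $f(x,b,c)$ has degree $2m$ in $x$, and $f(a,b,z)$ has degree $2$ in $z$. So, by Lemma~\ref{lem:segments}, the first alternative holds for at most $2m(t-1)$ values of $a$ for each $(b,c)\in B\times C^*$. Likewise, the second holds for at most $2(t-1)$ values of $c$ for each $(a,b)\in A^*\times B$. As $2m+2\le 3m$ and $n\le 2(n-1)$, the number of points of $G$ mapped outside $T$ is at most
$$
(2m+2)(t-1)\,n(n-1)\le \frac{n^2(n-1)}{4}\le\frac{|G|}{2}.
$$
Hence $|\Phi^{-1}(T)|\ge |G|/2\ge n^3/8$, and the Cauchy--Schwarz inequality gives
\[
|Q|\ge\sum_{\tau\in T}|\Phi^{-1}(\tau)|^2\ge\frac{|\Phi^{-1}(T)|^2}{|T|}\ge \frac{n^8}{(192m)^2\,|D|^3}.\qedhere
\]
\end{proof}

The upper bound does not involve $D$.

\begin{prop}\label{prop:upper}
We have $|Q|\le 6mn^3$.
\end{prop}
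\begin{proof}
For each quadruple $(a,c,a',c')\in(A^*\times C^*)^2$, we count the pairs $(b,b')\in B^2$ that complete it to an element of $Q$. Put
$$
g:=a^+-a,\qquad v:=\varphi(a)-c,\qquad w:=\varphi(a^+)-c,
$$
and define $g',v',w'$ from $(a',c')$ in the same way. The first two coordinates of $\Phi(a,b,c)$ and $\Phi(a',b',c')$ agree exactly when $x=a-b$ and $x'=a'-b'$ solve \eqref{eq:system}. Call the quadruple \emph{exceptional} if \eqref{eq:exceptional} holds, and \emph{ordinary} otherwise. By Lemma~\ref{lem:system}, an ordinary quadruple has at most two completions, and an exceptional one has at most $n$.

\medskip
\noindent\emph{Ordinary quadruples.} The difference between the third and first coordinates of $\Phi(a,b,c)$ does not depend on $b$, since
$$
f(a,b,c^+)-f(a,b,c)=(c^+-c)\bigl(c^++c-2\varphi(a)\bigr).
$$
So a quadruple that has a completion must satisfy
$$
(c^+-c)\bigl(c^++c-2\varphi(a)\bigr)=\bigl((c')^+-c'\bigr)\bigl((c')^++c'-2\varphi(a')\bigr).
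$$
Given $a$, $c$, and $c'$, this equation determines $\varphi(a')$, which leaves at most $m$ choices of $a'$. Thus at most $mn^3$ quadruples have a completion, and the ordinary ones contribute at most $2mn^3$ to $|Q|$.

\medskip
\noindent\emph{Exceptional quadruples.} Fix $(a,c)$. By \eqref{eq:exceptional}, we have $(a')^+=a'+g$, and $(v',w')$ is one of the at most four pairs $(\pm v,\pm w)$. For each of these pairs,
$$
\varphi(a'+g)-\varphi(a')=w'-v'\qquad\text{and}\qquad c'=\varphi(a')-v'.
$$
As $g\ne0$, the polynomial $\varphi(x+g)-\varphi(x)$ has degree $m-1\ge1$. So the first equation leaves at most $m-1$ choices of $a'$, and the second then determines $c'$. Thus there are at most $4(m-1)n^2$ exceptional quadruples, and they contribute at most $4(m-1)n^3$ to $|Q|$.

\medskip
The two contributions add up to at most $6mn^3$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give
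$$
|D|^3\ge\frac{n^5}{6\cdot192^2\,m^3}\ge\frac{n^5}{(61m)^3},
$$
and Theorem~\ref{main} follows.\hfill$\square$

\end{document}
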